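\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bK}{\mathbf K}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfU}{\mathsf U}
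\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Minimax Rates for Learning Fourier Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $N^{o(1)}$, the minimax rate for learning a Fourier integral operator in Sobolev operator norms from $N$ noisy responses to Gaussian inputs. The canonical relation is an unknown local graph, caustics are allowed, and the dimension is arbitrary. The exponent has three regimes and gives the statistical cost of an unknown phase with $k$ derivatives. It is attained by local regression on wave packets, which adapts to $k$ and to the order of the operator. We also find the exact condition under which such operators can be learned without loss of derivatives, although they form a nonseparable set in that norm. In particular, if the noise is less than $n/2$ derivatives rougher than the inputs, the propagator of a wave equation with unknown smooth coefficients in $n$ dimensions can be learned in the energy operator norm at rate $N^{-1/2+o(1)}$. The main tool is a non-concentration inequality for wave packets moving along polynomial paths.
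\end{abstract}

\section{Introduction}

Suppose that a linear operator $\A$ on a closed $n$-dimensional manifold is observed through noisy responses to random inputs,
\begin{equation}\label{eq:model}
f_i=\A u_i+w_i,\qquad 1\le i\le N.
\end{equation}
How accurately can $\A$ be recovered? Chen and Sanz-Alonso \cite{CS1} obtained convergence rates when $\A$ is an elliptic pseudo-differential operator (PDO). A PDO does not move singularities, so the positions of its large wavelet coefficients are known in advance.

Wave propagators and changes of variables do move singularities. They are Fourier integral operators (FIOs), and the motion is described by a canonical relation, which for waves encodes the unknown medium. Learning FIOs is proposed as an open direction in \cite[Section 7]{CS1}. The large coefficients now sit at unknown positions, and the operator depends nonlinearly on the geometry. Moreover, at the frequencies that decide the nonparametric rate, every single coefficient lies below the noise level.

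We solve this problem at the level of exponents. Let $r$ be the order of $\A$, and let $k\in\{2,3,\dots,\infty\}$ be the regularity of its phases. Let the input and noise covariances have orders $-2r_1$ and $-2r_2$, measure the error in $\|\cdot\|_{H^t\to H^{-t'}}$, and put
\[
s=t+t'-r,\qquad \beta=r_1-r_2-r.
\]
Thus $s$ is the number of derivatives given up by the loss, and $\beta$ is the amount by which the signal is smoother than the noise. For $s>0$ we prove that the minimax error is $N^{-\gamma+o(1)}$, where
\begin{equation}\label{eq:gamma}
\boxed{\ \gamma=\min\Big\{\frac12,\ \frac{2s+k-2}{4\beta+2k-5},\ \frac{s}{2\beta-n+(2n-1)/k}\Big\}.\ }
\end{equation}
A fraction is omitted if its denominator is not positive, and the middle one is omitted if $k=\infty$.

\subsection{Main Contributions and Outline}

\begin{itemize}
\item \textbf{Learning with unknown geometry.} Theorem \ref{thm:upper} attains \eqref{eq:gamma} with a sparse estimator. It is not given the canonical relation, the covariance operators, $k$ or $r$. Ellipticity and self-adjointness are not assumed, and branches of the canonical relation may cross or nearly cancel.

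\item \textbf{A matching lower bound.} Theorem \ref{thm:lower} shows that $\gamma$ cannot be improved in any of its regimes. The two nonparametric regimes already arise when only the phase is unknown.

\item \textbf{Learning without loss of derivatives.} For $s=0$, uniformly consistent learning is possible if and only if $2\beta<n-(2n-1)/k$ (Corollary \ref{cor:threshold}). For smooth wave equations with $2\beta<n$, this gives a learned time step that stays accurate for almost $\sqrt N$ iterations, uniformly over all data of unit energy (Corollary \ref{cor:wave}).

\item \textbf{From mean-square error to operator norm.} Least squares controls an average over phase space, whereas the operator norm behaves like a supremum. Lemma \ref{lem:key} compares the two for sums of moving wave packets, uniformly in their polynomial paths and phases.
\end{itemize}

Section \ref{sec:setup} states the problem, and Section \ref{sec:packets} rewrites it in wave packets. Section \ref{sec:estimator} constructs the estimator. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds, and Section \ref{sec:conclusion} lists what remains open. Auxiliary results are proved in the appendices.

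\subsection{Related Work}

\paragraph{Operator learning}
The closest work is \cite{CS1}, whose observation model and loss we adopt. Rates for unstructured operators between Sobolev spaces are found in \cite{CS2}; Remark \ref{rem:compare} compares both papers with ours. Diagonal and Hilbert--Schmidt classes are treated in \cite{dH,Jin}, and elliptic solution operators with chosen noiseless inputs in \cite{BHT,SO}. Wang and Townsend \cite{WT} learn Green's functions of hyperbolic equations in one space dimension from adaptively chosen queries, allowing coefficients of low regularity. Phases and amplitudes of propagators are fitted by neural networks in \cite{NK}, where the equation is known. We know of no earlier minimax rate for FIOs with an unknown canonical relation.

The fact that one random input carries much information about a smooth symbol underlies matrix probing \cite{ChD}, which works in a known linear space of operators. Recovery of PDO symbols from noisy wave packet measurements is studied in \cite{CM}.

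\paragraph{Wave packets and oscillatory estimation}
The sparsity of FIOs on wave packets is due to C\'ordoba and Fefferman \cite{CF}, Smith \cite{Sm}, and Cand\`es and Demanet \cite{CD}. Our frame resembles wave atoms \cite{DY}, and Proposition \ref{prop:beam} is a form of coherent state propagation \cite{CR}. Fitting local oscillatory templates is the idea of chirplet estimation \cite{Ca,He}. Lemma \ref{lem:key} is related in spirit to the Tur\'an--Nazarov inequality \cite{Na} and to the reproducing filters of \cite{JN}, which concern scalar signals with linear phases. We use the bandwidth rule of \cite{GL}, and we pass from entrywise to operator-norm bounds by thresholding, as in \cite{BL}.

\subsection{Notation}

Let $\D=\{1,2,4,\dots\}$ and $\la x\ra=(1+|x|^2)^{1/2}$. The pairing $\la\cdot,\cdot\ra$ extends the $L^2$ inner product and is linear in its first argument. For functions, $\|\cdot\|$ is the $L^2$ norm. We fix increasing seminorms $\|\cdot\|_{(m)}$ defining the Schwartz space $\Sch$, and write $\mathcal E=\xi\cdot\partial_\xi$. An operator is real if it commutes with complex conjugation. Constants implied by $\lesssim$ and $\asymp$ never depend on $N$, on the frequency $\lambda$, or on the failure probability $\delta$.

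\section{Problem Setup}\label{sec:setup}

\subsection{Fourier Integral Operators}

Let $\M$ be a smooth closed Riemannian manifold of dimension $n\ge1$, possibly disconnected. Fix finitely many charts $\phi_j$ with disjoint images in the unit ball of $\R^n$. Choose real cutoffs $\theta_j$ supported in their domains, with $\sum_j\theta_j^2=1$ and $\theta_1=1$ near $\phi_1^{-1}(0)$. With $J_j$ the volume density, put
\[
\I v=\sum_jJ_j^{1/2}\,(\theta_jv)\circ\phi_j^{-1}.
\]
Then $\I^*\I=\mathrm{Id}$, and $\I,\I^*$ are bounded between Sobolev spaces of equal order. To an operator $\A$ on $\M$ we associate $A=\I\A\I^*$ on $\R^n$. This correspondence respects products.

\begin{definition}[FIOs of regularity $k$]\label{def:fio}
A \emph{basic operator} of order $r$ and regularity $k$ has the form $\sum_{\lambda\in\D}\lambda^rT_\lambda+R$, where $R$ has kernel in $\Sch(\R^{2n})$ and
\begin{equation}\label{eq:T}
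T_\lambda v(y)=(2\pi)^{-n}\int e^{i(\sfB y\cdot\zeta+\sfb_\lambda(y,\zeta))}\,\sfa_\lambda(y,\zeta/\lambda)\,\widehat v(\zeta)\,d\zeta .
\end{equation}
Here $\sfB$ is an invertible matrix. The $\sfb_\lambda$ are real and positively homogeneous of degree one in $\zeta$, with $\|\partial_y\partial_\zeta\sfb_\lambda\|\le1/(2\|\sfB^{-1}\|)$. The $\sfa_\lambda$ are supported in a fixed compact subset of $\R^n\times(\R^n\setminus0)$. For all $\alpha$ and $j$,
\begin{equation}\label{eq:symbol}
\sup_{y,\ |\xi|=1}|\partial^\alpha\sfb_\lambda(y,\xi)|\le C_\alpha\lambda^{(|\alpha|-k)_+/2},\qquad
|\partial^\alpha\mathcal E^j\sfa_\lambda|\le C_{\alpha,j}\lambda^{(|\alpha|-k+2)_+/2}.
\end{equation}
A real operator $\A$ is an \emph{FIO of order $r$ and regularity $k$} if $A^*$ is a finite sum of finite products of basic operators of regularity $k$, with the orders in each product adding to $r$. A family of FIOs is \emph{bounded} if the numbers of terms and factors, the norms of $\sfB^{\pm1}$, the supports, the constants in \eqref{eq:symbol} and the seminorms of $R$ are controlled uniformly.
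\end{definition}

Basic operators preserve $\Sch$, so $\A$ acts on distributions. For finite $k$, the first bound in \eqref{eq:symbol} describes a phase with $k$ bounded derivatives, smoothed at the packet scale $\lambda^{-1/2}$. This is modelled on Smith's parametrix \cite{Sm}.

\begin{example}[Classical FIOs]\label{ex:classical}
Every real FIO in H\"ormander's sense whose canonical relation is locally a graph has regularity $\infty$. This includes all real PDOs.

First, a change of variables cut off to a small ball is basic of order zero, with $\sfB$ its Jacobian at the centre. Next, by \cite[Proposition 25.3.3]{Ho}, after a change of variables $A^*$ is microlocally of the form $\int e^{i\varphi(y,\zeta)}a(y,\zeta)\widehat v(\zeta)d\zeta$, with $a\in S^r_{1,0}$ and $\det\partial_y\partial_\zeta\varphi\ne0$. Near $(y_0,\zeta_0)$, take $\partial_\zeta\varphi(y,\zeta_0)$ as the new variable $y$. Then $\sfb=\varphi-y\cdot\zeta$ vanishes to second order on the ray through $\zeta_0$. After a fixed cutoff in $y$ and a cutoff to a narrow cone, $\partial_y\partial_\zeta\sfb$ is as small as we like. A microlocal partition of unity and a dyadic decomposition of $a$ give the required form.
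\end{example}

\begin{example}[Wave propagators]\label{ex:wave}
Consider $\partial_\tau^2v-\Delta_{\mathsf g}v+Vv=0$ on $\M$. The metric $\mathsf g$ and the potential $V$ are unknown, uniformly positive, and range over a bounded subset of $C^\infty$. Let $\mathcal J=(1-\Delta_\M)^{1/2}$, fix any $T>0$, and let $\mathcal U$ advance $(\mathcal Jv,\partial_\tau v)$ by time $T$. It acts on $L^2(\M\sqcup\M)$, whose norm is equivalent to the energy norm. For small $T$ the Lax parametrix \cite{La} has phases $y\cdot\zeta+O(T)$ and uniform bounds. Larger $T$ is reached by products. Hence these propagators form a bounded family with $r=0$ and $k=\infty$, whether or not caustics occur.
\end{example}

\subsection{Operator Learning}

\begin{assumption}[Inputs and noise]\label{ass}
The sequences $(u_i)$ and $(w_i)$ in \eqref{eq:model} are independent. Each consists of i.i.d.\ centered real Gaussian random distributions on $\M$. For given $r_1,r_2\in\R$, and with given constants,
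\[
\E|\la u_i,v\ra|^2\asymp\|v\|_{H^{-r_1}}^2,\qquad \E|\la w_i,v\ra|^2\asymp\|v\|_{H^{-r_2}}^2,\qquad v\in C^\infty(\M).
\]
\end{assumption}

This includes the distributions in \cite{CS1}, and also white noise. To transfer the data to $\R^n$, draw auxiliary independent real Gaussian fields $u_i'$ on $\R^n$ with covariance $(1-\Delta)^{-r_1}$, and put
\[
U_i=\I u_i+(1-\I\I^*)u_i',\qquad F_i=\I f_i,\qquad W_i=\I w_i .
\]
We have $\I^*U_i=u_i$ and $\|v\|_{H^\sigma}\asymp\|\I^*v\|_{H^\sigma}+\|(1-\I\I^*)v\|_{H^\sigma}$. Therefore, for $v\in\Sch$,
\begin{equation}\label{eq:flat}
F_i=AU_i+W_i,\qquad \E|\la U_i,v\ra|^2\asymp\|v\|^2_{H^{-r_1}},\qquad \E|\la W_i,v\ra|^2\lesssim\|v\|^2_{H^{-r_2}}.
\end{equation}

\section{Wave-Packet Formulation of Operator Learning}\label{sec:packets}

\subsection{Wave Packets}

For $z=(x,\xi)\in\R^{2n}$, define the unitary operator
\[
\pi_\lambda(z)\psi(x')=\lambda^{n/4}e^{i\lambda\xi\cdot(x'-x)}\psi\big(\sqrt\lambda(x'-x)\big).
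\]
This packet has Fourier transform $\lambda^{-n/4}e^{-ix\cdot\zeta}\widehat\psi((\zeta-\lambda\xi)/\sqrt\lambda)$. If $|\xi|\asymp1$, then $\la\lambda\xi+\sqrt\lambda\theta\ra^\sigma\lesssim\lambda^\sigma\la\theta\ra^{2|\sigma|}$ for each $\sigma\in\R$. Hence, for some $m=m(\sigma,n)$,
\begin{equation}\label{eq:sob}
\|\pi_\lambda(z)\psi\|_{H^\sigma}\lesssim\lambda^\sigma\|\psi\|_{(m)} .
\end{equation}
For $\psi,\psi'$ in a bounded subset of $\Sch$ and every $M$,
\begin{equation}\label{eq:decay}
|\la\pi_\lambda(z)\psi,\pi_{\lambda'}(z')\psi'\ra|\lesssim_M
\big\la\sqrt{\min\{\lambda,\lambda'\}}\,(x-x')\big\ra^{-M}
\Big\la\frac{\lambda\xi-\lambda'\xi'}{\sqrt{\max\{\lambda,\lambda'\}}}\Big\ra^{-M}.
\end{equation}
Each factor alone follows from Cauchy--Schwarz on the two half-spaces separating the centres, in space or in frequency. Their geometric mean gives \eqref{eq:decay}.

Fix $g\in\Sch$ such that $0\le\widehat g\le1$, $\widehat g=1$ on $\{|\zeta|\le3\}$, and $\widehat g=0$ on $\{|\zeta|\ge4\}$. Let $\Xi_\lambda$ be a maximal $\lambda^{-1/2}$-separated subset of $\{1\le|\xi|\le2\}$. An index $\mu$ consists of
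\[
\lambda_\mu\in\D,\qquad z_\mu=(x_\mu,\xi_\mu)\in\tfrac\pi4\lambda_\mu^{-1/2}\mathbb Z^n\times\Xi_{\lambda_\mu},
\]
and we set $g_\mu=\pi_{\lambda_\mu}(z_\mu)g$. Expanding in Fourier series on cubes of side $8\sqrt\lambda$ shows that $\mathcal Wv=\sum_\mu\la v,g_\mu\ra g_\mu$ is the Fourier multiplier with symbol
\[
(4/\pi)^n\sum_{\lambda\in\D}\sum_{\xi\in\Xi_\lambda}\widehat g\big((\zeta-\lambda\xi)/\sqrt\lambda\big)^2\asymp1 .
\]
It also shows that $c_\mu(v)=\la\mathcal W^{-1}v,g_\mu\ra$ satisfies $\sum_\mu\lambda_\mu^{2\sigma}|c_\mu(v)|^2\asymp\|v\|_{H^\sigma}^2$. For a matrix $\mathbf B$, define $\la\mathrm{Op}(\mathbf B)v,v'\ra=\sum\mathbf B_{\mu\nu}c_\nu(v)\overline{c_\mu(v')}$. Then $A=\mathrm{Op}(\bA)$ with $\bA_{\mu\nu}=\la g_\nu,A^*g_\mu\ra$, and
\begin{equation}\label{eq:op}
\|\mathrm{Op}(\mathbf B)\|_{H^t\to H^{-t'}}\lesssim\big\|(\lambda_\mu^{-t'}\mathbf B_{\mu\nu}\lambda_\nu^{-t})\big\|_{\ell^2\to\ell^2}.
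\end{equation}

\subsection{The Rows of a Fourier Integral Operator}

Row $\mu$ of $\bA$ is determined by $A^*g_\mu$. The next definition describes how this function varies with $z_\mu$. Let $Z=\R^n\times\{1/2<|\xi|<4\}$, and let $\bK=(K_m)_{m\ge0}$ be increasing with $K_0\ge4$.

\begin{definition}[Beams]\label{def:beam}
A \emph{beam} at frequency $\lambda$ is a map $z\mapsto\pi_\lambda(\chi(z))\psi(z)$, where $\chi=(y,\eta):Z\to\R^{2n}$ and $\psi:Z\to\Sch$ are smooth and satisfy:
\begin{enumerate}[label=(\roman*),nosep]
\item $y$ and $\eta$ are homogeneous in $\xi$ of degrees $0$ and $1$, and $\eta\cdot dy=\xi\cdot dx$;
\item $|\eta(z)|$, $\la y(z)\ra/\la x\ra$ and $|\chi(z)-\chi(z')|/|z-z'|$ lie in $[1/K_0,K_0]$;
\item $|\partial^\alpha\chi|\le K_{|\alpha|}$ for $1\le|\alpha|\le k-1$;
\item $\|\partial^\alpha\mathcal E^j\psi\|_{(m)}\le K_{|\alpha|+j+m}$ for $|\alpha|\le k-2$ and all $j,m$.
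\end{enumerate}
The class $\mathcal F^r_k(L,\bK)$ consists of the real continuous operators $\A$ on distributions such that, for each $\lambda\in\D$, the map $z\mapsto\lambda^{-r}A^*\pi_\lambda(z)g$ is a sum of $L$ beams.
\end{definition}

\begin{proposition}[Beam representation]\label{prop:beam}
Every bounded family of FIOs of order $r$ and regularity $k$ is contained in some $\mathcal F^r_k(L,\bK)$.
\end{proposition}

Given $\lambda\in\D$ and a large number $\Lambda$, put $n_\Lambda=\lfloor\Lambda^{2n+1}\rfloor$ and
\[
\mathcal R=\{\mu:\lambda_\mu=\lambda,\ |x_\mu|\le\Lambda\},\qquad
\mathcal C=\{\nu:\lambda/\Lambda\le\lambda_\nu\le\lambda\Lambda,\ |x_\nu|\le\Lambda\}.
\]

\begin{lemma}[Sparsity]\label{lem:sparse}
Let $\A\in\mathcal F^r_k(L,\bK)$, and let $\Lambda$ exceed a constant depending on $n,L,\bK$. There is a set $\mathcal P\subset\mathcal R\times\mathcal C$, with at most $n_\Lambda$ elements in each row and column, such that for every $M$
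\[
\sum_{\lambda_\mu=\lambda,\ (\mu,\nu)\notin\mathcal P}(\lambda_\nu/\lambda)^{-t}|\bA_{\mu\nu}|\lesssim_M\lambda^{r+2n}\Lambda^{-M}.
\]
\end{lemma}

Both results are proved in Appendix \ref{app:packets}. The set $\mathcal P$ depends on $\A$ and is unknown.

\section{Construction of the Estimator}\label{sec:estimator}

We assume that bounds $L$, $\bK$ and $\bar r\ge r$ are given. The tuning parameters are an integer $\bar k\ge2$, a small $\epsilon_0>0$, and large constants $C_1,C_2,\Lambda_0$. For a failure probability $\delta$, we treat each $\lambda\in\D$ separately, with
\[
\Lambda=\Lambda_0(N\lambda)^{\epsilon_0}\log(e/\delta),\qquad \bar\beta=r_1-r_2-\bar r,\qquad \varsigma=(N\lambda)^{-|\bar\beta|-n}.
\]
The first stage estimates each row by pooling the data over a tube in phase space. The second selects the width of the tube and discards small entries.

\subsection{First Stage: Regression on Tubes}

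Fix $\mu\in\mathcal R$ and a width $h$ in $\mathcal H=\{0\}\cup\{2^j\lambda^{-1/2}:j\ge0,\ 2^j\le\sqrt\lambda\}$. Let $Q$ be the convex set of points $q=(\rho,\omega)$ with $\rho\in[1,3/2]$, $\omega=(\omega_1,\omega_2)\in\R^n\times\xi_\mu^\perp$ and $|\omega|\le h$. Integrals over $Q$ are taken with respect to its uniform probability measure. The map
\[
z(q)=\big(x_\mu+\omega_1,\ \rho(\xi_\mu+\omega_2)\big)\in Z
\]
parametrizes a tube around the ray through $z_\mu=z(1,0)$. The unknown and the observations on this tube are
\[
m^*(q)=\lambda^{-\bar r}A^*\pi_\lambda(z(q))g,\qquad X_i(q)=\lambda^{r_1-\bar r}\la F_i,\pi_\lambda(z(q))g\ra .
\]
For $m:Q\to\Sch$, put $(\sfU m)_i(q)=\lambda^{r_1}\la U_i,m(q)\ra$. By \eqref{eq:flat},
\[
X=\sfU m^*+\mathsf W,\qquad \mathsf W_i(q)=\lambda^{r_1-\bar r}\la W_i,\pi_\lambda(z(q))g\ra .
\]
We write $\|X\|_N^2=N^{-1}\sum_i\int_Q|X_i|^2$, with inner product $\la\cdot,\cdot\ra_N$.

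A \emph{template} is a function of the form
\begin{equation}\label{eq:template}
m(\rho,\omega)=\sum_{a=1}^Le^{i\lambda\rho S_a(\omega)}\,\pi_\lambda\big(Y_a(\omega),\rho H_a(\omega)\big)
\sum_{|\alpha|\le\bar k}\ \sum_{|j|\le\Lambda}c_{a\alpha j}\,\omega^\alpha\,\mathsf h_j(\rho,\cdot),
\end{equation}
where the $\mathsf h_j$ are the Hermite functions on $\R^{1+n}$, and $S_a,Y_a,H_a$ are real polynomial maps of degree at most $2\bar k$. We require that the coefficients of $S_a$, $H_a$ and $Y_a-Y_a(0)$ be bounded by $C_*$, and that
\[
|Y_a(0)|\le C_*\Lambda,\qquad \inf_{|\omega|\le h}|H_a(\omega)|\ge\frac1{2K_0},\qquad |c_{a\alpha j}|\le d_j .
\]
The constant $C_*$ and the rapidly decreasing sequence $(d_j)$ depend only on $n,\bK,\bar k$. They are fixed in the proof of Lemma \ref{lem:approx}. In particular, the profiles in \eqref{eq:template} lie in a fixed bounded subset of $C^\infty(Q;\Sch)$.

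Let $\mathcal N$ be the finite set of templates whose real parameters are multiples of $(N\lambda\Lambda)^{-C_1}$. Choose $\widehat m\in\mathcal N$ with
\begin{equation}\label{eq:ls}
\|X-\sfU\widehat m\|_N^2\le\min_{m\in\mathcal N}\|X-\sfU m\|_N^2+\varsigma^2,
\end{equation}
and set $\widehat v_h=\widehat m(1,0)$. This estimates $v^*=\lambda^{-\bar r}A^*g_\mu$.

\subsection{Second Stage: Selection and Compression}

Put $\Gamma=\Lambda^{C_2}$ and
\begin{equation}\label{eq:V}
V_h=\lambda^{\bar\beta-1/4}N^{-1/2}\max\{1,\sqrt\lambda h\}^{-(2n-1)/2}\ \ge\ \varsigma,\qquad h\in\mathcal H.
\end{equation}
Adjoin a width $h=\infty$, with $\widehat v_\infty=0$ and $V_\infty=0$. Let $\widehat h$ minimize
\[
\Delta(h)+2\Gamma V_h,\qquad\text{where}\quad \Delta(h)=\max_{h'\le h}\big(\|\widehat v_h-\widehat v_{h'}\|-2\Gamma V_{h'}\big)_+ .
\]
Set $\check\bA_{\mu\nu}=\lambda^{\bar r}\la g_\nu,\widehat v_{\widehat h}\ra$ for $\nu\in\mathcal C$. Within the block $\mathcal R\times\mathcal C$, keep an entry if it is among the $n_\Lambda$ largest in modulus in both its row and its column, breaking ties in a fixed order. Set all other entries with $\lambda_\mu=\lambda$ to zero. Doing this for every $\lambda$ gives a matrix $\widehat\bA$, and we define
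\[
\widehat\A=\I^*\,\mathrm{Op}(\widehat\bA)\,\I .
\]
The entries grow at most polynomially, so $\widehat\A$ always maps smooth functions to distributions.

\section{Convergence Rates for Operator Learning}\label{sec:upper}

\subsection{First Main Result}

Put $\kappa=(2n-1)/k$ and $p=2\beta-n+\kappa$, and define
\begin{equation}\label{eq:e}
\sfe_N(\lambda)=\min\Big\{1,\ \Big(\frac{\lambda^p}{N}\Big)^{\frac1{2+\kappa}},\ \Big(\frac{\lambda^{2\beta-1/2}}{N}\Big)^{\frac12}\Big\},\qquad
E_N(s)=\sup_{\lambda\in\D}\lambda^{-s}\sfe_N(\lambda).
\end{equation}
The quantity $\sfe_N(\lambda)$ is the relative accuracy attainable at frequency $\lambda$. Its three terms correspond to estimating by zero, pooling over a tube, and pooling along a ray.

\begin{theorem}\label{thm:upper}
Let Assumption \ref{ass} hold. Fix $t,t',\bar r\in\R$, bounds $L,\bK$, and $\epsilon>0$. The tuning parameters can be chosen so that the following holds for all $N\ge1$, $\delta\in(0,1)$, $r\le\bar r$, $k\in\{2,3,\dots,\infty\}$ and $\A\in\mathcal F^r_k(L,\bK)$. With probability at least $1-\delta$,
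\[
\|\widehat\A-\A\|_{H^t\to H^{-t'}}\lesssim N^\epsilon\log^C(e/\delta)\,E_N(s-\epsilon).
\]
If $s>0$, or if $s=0$ and $p<0$, then $E_N(s)\asymp N^{-\gamma}$, and $E_N(s-\epsilon)\lesssim N^{-\gamma+O(\epsilon)}$ for small $\epsilon$.
\end{theorem}

\begin{remark}[The three regimes]
Let $s>0$ and $k<\infty$. If $s\ge\beta-1/4$, then $\gamma=1/2$ and the lowest frequencies dominate. If $s\le p/(2+\kappa)$, then $\gamma=s/p$. Here the rate is set by the highest learnable frequency. At frequency $\lambda$ each sample supplies about $\lambda^n$ coefficients, while the phase has about $\lambda^{(2n-1)/k}$ resolvable degrees of freedom. Between these two regimes, the error is largest at the frequency where the optimal tube is one packet wide. This gives the middle term of \eqref{eq:gamma}.
\end{remark}

\begin{remark}[Comparison with known rates]\label{rem:compare}
Let $0<s<\beta$. The exponent of \cite{CS2} for unstructured operators is at most $s/(2\beta+n)$. That of \cite{CS1} for elliptic PDOs is at most $s/(2\beta)$, which is the limit suggested there for estimating coefficients one at a time. For every $k\ge2$, the exponent $\gamma$ exceeds both. For instance, if $n=3$, $s=1$ and $\beta=3$, these two values are $1/9$ and $1/6$, whereas $\gamma=2/11$, $1/4$ and $1/3$ for $k=2$, $5$ and $\infty$. On the other hand, those papers lose only logarithms where we lose $N^\epsilon$, and their estimators are much cheaper.
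\end{remark}

\begin{remark}[Sparsity and cost]
Fix $\delta$ and let $s>0$. By Step 2 below, omitting level $\lambda$ costs at most $\Lambda^C\lambda^{-s}$. We may therefore stop at $\lambda=N^{\gamma/s}$, which leaves $N^{n\gamma/s+O(\epsilon)}$ nonzero entries. The polynomials in \eqref{eq:template} have boundedly many coefficients, so they can be chosen in $N^{O(1)}$ ways. For each choice, minimizing over the $c_{a\alpha j}$ is a convex least-squares problem with $N^{O(\epsilon)}$ unknowns. The tolerance in \eqref{eq:ls} is there to allow rounding its solution. The exponent in $N^{O(1)}$ is large.
\end{remark}

\subsection{Proof of Theorem \ref{thm:upper}}\label{ssec:proof}

We deduce the theorem from an error bound for a single row, Proposition \ref{prop:row}. That bound and its two ingredients are stated after the proof.

Here and in Appendix \ref{app:upper}, exponents written $C$ or $C_j$ depend only on $n,L,\bar k,\bar r,r_1,r_2,t$, and not on $\epsilon_0$. Multiplicative constants do not depend on $\Lambda_0$. We choose $\Lambda_0$ last, so they can be absorbed into a power of $\Lambda$. A quantity is \emph{negligible} if it is $O(\lambda^C\Lambda^{-M})$ for every $M$. Since $N\lambda\le\Lambda^{1/\epsilon_0}$, such a quantity is at most $\varsigma^2$ when $\Lambda_0$ is large. Put
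\[
B_h=\lambda^{r-\bar r}\min\{1,\lambda h^k\},\qquad B_\infty=\lambda^{r-\bar r}.
\]

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose first that $k\le\bar k$.

\emph{Step 1: rows.} We have $|\mathcal R|\lesssim(\lambda\Lambda)^n$ and $|\mathcal H|\lesssim\log(2\lambda)$. Thus $3|\mathcal R||\mathcal H|e^{-\Lambda}\le\delta/(2\lambda)$ for large $\Lambda_0$. By Proposition \ref{prop:row}, with probability at least $1-\delta$,
\[
\|\widehat v_h-v^*\|\le\Gamma(B_h+V_h)\qquad\text{for all }\lambda,\ \mu,\ h.
\]
The case $h=\infty$ holds because $\|v^*\|\lesssim\lambda^{r-\bar r}$. We work on this event. Since $B_h$ increases and $V_h$ decreases with $h$, we have $\Delta(h)\le2\Gamma B_h$. Hence, for every $h$,
\[
\|\widehat v_{\widehat h}-\widehat v_h\|\le\Delta(\widehat h)+2\Gamma V_{\widehat h}+\Delta(h)+2\Gamma V_h\le4\Gamma(B_h+V_h).
\]
It follows that $\|\widehat v_{\widehat h}-v^*\|\le5\Gamma\min_h(B_h+V_h)$.

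This minimum is $\lesssim\lambda^{r-\bar r}\sfe_N(\lambda)$. Indeed, $h=\infty$ and $h=0$ give the first and third terms in \eqref{eq:e}. If the second term is strictly the smallest, put $h_*=(\sfe_N(\lambda)/\lambda)^{1/k}\le1$. Then
\[
\lambda h_*^k=\sfe_N(\lambda)=\lambda^{\beta-1/4}N^{-1/2}(\sqrt\lambda h_*)^{-(2n-1)/2}.
\]
Comparison with the third term gives $h_*>\lambda^{-1/2}$, so we may take $h\in\mathcal H\cap(h_*/2,h_*]$. Consequently,
\[
|\check\bA_{\mu\nu}-\bA_{\mu\nu}|\le\mathsf t:=\Lambda^C\lambda^r\sfe_N(\lambda)\qquad\text{on }\mathcal R\times\mathcal C .
\]

\emph{Step 2: one level.} Since $\sfe_N(\lambda)\ge\varsigma$, Lemma \ref{lem:sparse} gives $|\bA_{\mu\nu}|\le\mathsf t$ on $(\mathcal R\times\mathcal C)\setminus\mathcal P$. Suppose an entry of the block is discarded. Its row or column then contains $n_\Lambda+1$ entries of $\check\bA$ that are at least as large, and one of them lies outside $\mathcal P$. So the discarded entry satisfies $|\check\bA_{\mu\nu}|\le2\mathsf t$ and $|\bA_{\mu\nu}|\le3\mathsf t$.

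The union of $\mathcal P$ with the kept positions has at most $2n_\Lambda$ elements in each row and column. On it, $|\widehat\bA_{\mu\nu}-\bA_{\mu\nu}|\le3\mathsf t$ and $\lambda_\nu^{-t}\le\Lambda^{|t|}\lambda^{-t}$. Apply Schur's test on this union and Lemma \ref{lem:sparse} off it. By \eqref{eq:op}, the rows of level $\lambda$ contribute at most $\Lambda^C\lambda^{-s}\sfe_N(\lambda)$ to the error. If these rows are instead set to zero, the same argument with $|\bA_{\mu\nu}|\lesssim\lambda^r$ gives $\Lambda^C\lambda^{-s}$.

\emph{Step 3: large $k$ and summation.} If $k>\bar k$, apply Steps 1 and 2 with $\bar k$, using $\mathcal F^r_k\subset\mathcal F^r_{\bar k}$. To compare the rates, let $\sfe=\lambda^{\beta-n/2}N^{-1/2}\ge\varsigma$. If $\sfe\ge1$, then $\sfe_N(\lambda)=1$ for every $k$. If $\sfe<1$, then $\sfe\le\sfe_N(\lambda)\le\sfe\,(\lambda/\sfe)^{\kappa/2}$. Replacing $k$ by $\bar k$ thus costs at most a factor $(\lambda/\varsigma)^{n/\bar k}$.

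Choose $\bar k$ so that this factor is at most $(N\lambda)^{\epsilon/4}$. Then choose $\epsilon_0$ with $C\epsilon_0\le\epsilon/4$, and finally $\Lambda_0$. For every $k$, the total error is
\[
\lesssim\log^C(e/\delta)\sum_{\lambda\in\D}(N\lambda)^{\epsilon/2}\lambda^{-s}\sfe_N(\lambda)\lesssim N^\epsilon\log^C(e/\delta)\,E_N(s-\epsilon).
\]

\emph{Step 4: the exponent.} The function $\log(\lambda^{-s}\sfe_N(\lambda))$ is concave and piecewise linear in $\log\lambda\ge0$. If it is bounded above, its maximum is attained at $\lambda=1$ or at a corner. We have $\sfe_N(1)=N^{-1/2}$. Put $p_1=2\beta+k-5/2\ge p$. If $k<\infty$ and $p_1>0$, the last two terms of \eqref{eq:e} meet at $\lambda=N^{1/p_1}$, where $\sfe_N=\lambda^{1-k/2}$. If $p>0$, the first two meet at $\lambda=N^{1/p}$, where $\sfe_N=1$. There are no other corners, and these three points give \eqref{eq:gamma}. Under the stated conditions the function remains bounded above when $s$ is decreased slightly, which gives the last assertion.
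\end{proof}

The next three results are proved in Appendix \ref{app:upper}. In the first two, $\A\in\mathcal F_k^r(L,\bK)$ with $r\le\bar r$ and $k\le\bar k$, and $\mu\in\mathcal R$ and $h\in\mathcal H$ are fixed.

\begin{proposition}[Error in one row]\label{prop:row}
For large $C_1,C_2,\Lambda_0$, we have $\|\widehat v_h-v^*\|\le\Gamma(B_h+V_h)$ with probability at least $1-3e^{-\Lambda}$.
\end{proposition}

\begin{lemma}[Approximation by templates]\label{lem:approx}
For large $C_1$, there is $m^\circ\in\mathcal N$ such that
\[
\sup_Q\lambda^{-\sigma}\|m^*-m^\circ\|_{H^\sigma}\lesssim B_h+\varsigma,\qquad \sigma\in\{0,-r_1\}.
\]
\end{lemma}

\begin{lemma}[Non-concentration]\label{lem:key}
For $\tau\in[0,1]$, let
\[
m(\tau)=\sum_{a=1}^{L'}m_a(\tau),\qquad m_a(\tau)=e^{i\theta_a(\tau)}\pi_1(z_a(\tau))\psi_a(\tau).
\]
Suppose that $\theta_a$ and the components of $z_a$ are real polynomials of degree at most $D$, with arbitrary coefficients, and that the $\psi_a$ lie in a bounded set $\mathcal B\subset C^\infty([0,1];\Sch)$. There is $C_0=C_0(n,L')$ such that, for all integers $M\ge1$ and all $\Lambda\ge2$,
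\[
\|m(0)\|\lesssim\Lambda^n\int_{\Lambda^{-C_0}}^1\|m(\tau)\|\,\frac{d\tau}{\tau}+\Lambda^{-M}.
\]
The implied constant depends only on $n,L',D,M,\mathcal B$.
\end{lemma}

\section{Lower Bounds and Learning in the Energy Norm}\label{sec:lower}

\subsection{Second Main Result}

\begin{theorem}\label{thm:lower}
Let Assumption \ref{ass} hold, and fix $r,t,t'\in\R$ and $k\in\{2,3,\dots,\infty\}$. There are $c>0$ and a bounded family $\mathcal G$ of FIOs of order $r$ and regularity $k$ such that, for all $N\ge1$ and $\lambda\in\D$,
\[
\inf_{\widehat\A}\ \sup_{\A\in\mathcal G}\ \mathbb P\Big(\|\widehat\A-\A\|_{H^t\to H^{-t'}}\ge c\,\lambda^{-s}\sfe_N(\lambda)\Big)\ge\frac14 .
\]
The infimum is over all estimators, randomized or not. If $s=0$ and $p\ge0$, the same holds with $1$ in place of $\lambda^{-s}\sfe_N(\lambda)$.
\end{theorem}

For $s>0$, Theorems \ref{thm:upper} and \ref{thm:lower} show that the minimax rate in probability is $N^{-\gamma+o(1)}$ over every bounded family that contains $\mathcal G$. For $s=0$ they give the following dichotomy.

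\begin{corollary}[No loss of derivatives]\label{cor:threshold}
A bounded family containing $\mathcal G$ can be learned uniformly consistently in $\|\cdot\|_{H^t\to H^{t-r}}$ if and only if
\[
2\beta<n-\frac{2n-1}{k}.
\]
In that case the minimax rate is $N^{-\gamma+o(1)}$, with $s=0$ in \eqref{eq:gamma}.
\end{corollary}

The positive half cannot come from approximating the class by a countable set. Already the translations of a flat torus are at mutual distance at least $1$ in $\|\cdot\|_{L^2\to L^2}$. The estimator uses all frequencies of the data, and its relative accuracy improves as the frequency grows.

\begin{corollary}[A data-driven wave solver]\label{cor:wave}
Let $\A=\mathcal U$ be as in Example \ref{ex:wave}, and let Assumption \ref{ass} hold on $\M\sqcup\M$. Fix $\epsilon>0$ and $\delta\in(0,1)$. If $r_1-r_2<n/2$, there is an estimator such that, with probability at least $1-\delta$,
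\[
\|\widehat{\mathcal U}^{\,j}-\mathcal U^j\|_{L^2\to L^2}\lesssim j\,N^{-1/2+\epsilon}\qquad\text{for all }1\le j\le N^{1/2-\epsilon}.
\]
If $r_1-r_2>n/2$, no estimator of $\mathcal U$ is uniformly consistent in this norm, even when only a constant wave speed on a flat torus is unknown.
\end{corollary}

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:wave}}

Let $\mathrm{KL}(\A,\A')$ be the Kullback--Leibler divergence between the laws of the data. By Assumption \ref{ass}, the Cameron--Martin norm of the noise is equivalent to the $H^{r_2}$ norm. Conditioning on the inputs gives
\begin{equation}\label{eq:kl}
\mathrm{KL}(\A,\A')\lesssim N\,\E\|(\A-\A')u_1\|_{H^{r_2}}^2\lesssim N\,\|(\A-\A')^*\|^2_{\mathrm{HS}(H^{-r_2}\to H^{-r_1})},
\end{equation}
where $\mathrm{HS}$ denotes the Hilbert--Schmidt norm. We use the inequalities of Le Cam and Fano \cite[Chapter 2]{Ts}.

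\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: a phase perturbation on one tube.} Let $\lambda^{-1/2}\le h\le1$ and $0<\sfe\le\min\{1,\lambda h^k\}$. For $k=\infty$ this means $h=1$ and $0<\sfe\le1$. Fix three real cutoffs:
\begin{itemize}[nosep]
\item $\varphi\in C_c^\infty(\R^{2n-1})$, equal to $1$ on the ball of radius $10$;
\item $\sfa_0\in C_c^\infty(0,\infty)$, equal to $1$ near $1$;
\item $\theta_0\in C_c^\infty(\R^n)$, equal to $1$ near $0$ and supported where $\theta_1\circ\phi_1^{-1}=1$.
\end{itemize}
Write $\zeta=(\zeta',\zeta_n)$. For a small constant $c_0>0$, set
\[
\sfb(y,\zeta)=c_0\,\sfe\,\frac{\zeta_n}{\lambda}\,\varphi\Big(\frac yh,\frac{\zeta'}{h\zeta_n}\Big),\qquad
d(y,\zeta)=\big(e^{i\sfb(y,\zeta)}-1\big)\,\theta_0(y)\,\sfa_0(|\zeta|/\lambda),
\]
with $\sfb=0$ where $\zeta_n=0$. Let $\mathsf Dv(y)=(2\pi)^{-n}\int e^{iy\cdot\zeta}d(y,\zeta)\widehat v(\zeta)d\zeta$.

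On $|\zeta|=1$ we have $|\partial^\alpha\sfb|\lesssim c_0\sfe\lambda^{-1}h^{-|\alpha|}\le c_0\lambda^{(|\alpha|-k)_+/2}$. So $\mathsf D$ is the difference of two operators \eqref{eq:T} with $\sfB=\mathrm{Id}$ and the same amplitude. It is real because $\sfb$ is odd in $\zeta$. By the choice of $\theta_0$, there is an operator $\A_\lambda$ on $\M$ with $A_\lambda^*=\lambda^r\mathsf D\theta_0$. These operators form a bounded family as $\lambda,h,\sfe$ vary. Let $\mathcal G$ consist of them and of the multiples $u\A^\flat$, $0\le u\le1$, of one nonzero real operator $\A^\flat$ with smooth kernel.

\emph{Step 2: divergence.} The functions $v\mapsto d(hv,\zeta)/(c_0\sfe)$ have a common compact support and uniformly bounded derivatives. Since $1/h\le\sqrt\lambda$, the argument for \eqref{eq:sob} gives
\[
\|e^{iy\cdot\zeta}d(y,\zeta)\|^2_{H^{-r_1}_y}\lesssim c_0^2\sfe^2h^n\lambda^{-2r_1}.
\]
The left side vanishes unless $\zeta$ lies in a set of measure $O(\lambda^nh^{n-1})$ on which $|\zeta|\asymp\lambda$. Its integral against $\la\zeta\ra^{2r_2}d\zeta$ is a constant times $\|\mathsf D\|^2_{\mathrm{HS}(H^{-r_2}\to H^{-r_1})}$. Thus \eqref{eq:kl} yields
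\begin{equation}\label{eq:kl2}
\mathrm{KL}(\A_\lambda,0)\lesssim c_0^2\,N\lambda^{n-2\beta}h^{2n-1}\sfe^2 .
\end{equation}

\emph{Step 3: separation.} Let $\xi^0=(0,\dots,0,1)$. Choose a smooth $g'$ supported in the unit ball with $\la g,g'\ra\ne0$. Put $v_\lambda=\pi_\lambda(0,\xi^0)g$ and $v_\lambda'=\pi_\lambda(0,\xi^0)g'$. For large $\lambda$, all cutoffs in $d$ equal $1$ when $|y|\le\lambda^{-1/2}$ and $|\zeta-\lambda\xi^0|\le4\sqrt\lambda$. There $d=e^{ic_0\sfe}-1+O(c_0\sfe\lambda^{-1/2})$. Moreover, $\|\mathsf D\|_{L^2\to L^2}\lesssim c_0\sfe\lambda^{n/2}$, and $\|(1-\theta_0)v_\lambda\|$ decays faster than any power of $\lambda$. Hence there is a fixed $\lambda_0$ such that
\begin{equation}\label{eq:sep}
|\la A_\lambda^*v_\lambda,v_\lambda'\ra|\gtrsim c_0\,\sfe\,\lambda^r\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}
By \eqref{eq:sob}, this implies $\|\A_\lambda\|_{H^t\to H^{-t'}}\gtrsim c_0\sfe\lambda^{-s}$.

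\emph{Step 4: choice of parameters.} Take $\sfe=\sfe_N(\lambda)$ and $h=\max\{\lambda^{-1/2},(\sfe/\lambda)^{1/k}\}$. By \eqref{eq:e},
\[
N\lambda^{n-2\beta}h^{2n-1}\sfe^2=\max\big\{N\lambda^{1/2-2\beta}\sfe^2,\ N\lambda^{-p}\sfe^{2+\kappa}\big\}\le1 .
\]
For small $c_0$, Le Cam's inequality applied to $0$ and $\A_\lambda$ proves the first claim when $\lambda\ge\lambda_0$. When $\lambda<\lambda_0$ we have $\sfe_N(\lambda)\lesssim N^{-1/2}$, and we compare $0$ with $c_0N^{-1/2}\A^\flat$ instead.

Now let $s=0$ and $p\ge0$. Take $\sfe=1$ and $h=\lambda^{-1/k}$. Then \eqref{eq:kl2} gives $\mathrm{KL}(\A_\lambda,0)\lesssim N$ for all $\lambda$. For fixed $\lambda$, we have $A_{\lambda'}^*v_\lambda\to0$ in $L^2$ as $\lambda'\to\infty$, because $\theta_0v_\lambda\in\Sch$. By \eqref{eq:sep}, a rapidly increasing sequence of frequencies therefore gives infinitely many operators at mutual distance $\gtrsim1$. By Fano's inequality, any test among the first $J$ of them has maximal error probability at least $1-(CN+\log2)/\log J$. Take $J$ large.
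\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wave}]
Here $s=0$, $k=\infty$ and $\beta=r_1-r_2$. If $2\beta<n$, Theorem \ref{thm:upper} gives $\|\widehat{\mathcal U}-\mathcal U\|_{L^2\to L^2}\le\varepsilon_N\lesssim N^{-1/2+\epsilon}$. Energy conservation gives $\sup_j\|\mathcal U^j\|_{L^2\to L^2}\le C$. Expanding the power of $\mathcal U+(\widehat{\mathcal U}-\mathcal U)$ bounds the error after $j$ steps by $C((1+C\varepsilon_N)^j-1)$, which proves the first claim.

For the second, let $\mathcal U_c$ be the propagator of $\partial_\tau^2+1-c^2\Delta$ on $\R^n/2\pi\mathbb Z^n$, with $c\in[1,2]$. It is a bounded matrix Fourier multiplier that is continuous in $c$ at each frequency. If $2\beta>n$, then $\sum_{\zeta\in\mathbb Z^n}\la\zeta\ra^{-2\beta}<\infty$. By \eqref{eq:kl} and dominated convergence, $\mathrm{KL}(\mathcal U_{c'},\mathcal U_c)\to0$ as $c'\to c$, for each fixed $N$. At frequency $j\xi^0$, a diagonal entry of the multiplier is $\cos(Tcj)+o(1)$. For $c'\ne c$ close to $c$, the mean over $j$ of $(\cos(Tcj)-\cos(Tc'j))^2$ is at least $1$. Hence $\|\mathcal U_c-\mathcal U_{c'}\|_{L^2\to L^2}\ge1$, and Le Cam's inequality applies.
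\end{proof}

\section{Conclusions, Discussion, and Future Directions}\label{sec:conclusion}

We have found the minimax exponent for FIOs with unknown canonical relation, and the exact range in which they can be learned without loss of derivatives. The estimator uses both the sparsity of each row and the coherence between neighbouring rows. The second property is what improves on coefficientwise estimation. Three questions remain open.

\paragraph{Computation and lower-order factors}
The search over polynomial phases is exhaustive. We do not know whether $\gamma$ can be attained in nearly linear time, and we have not identified the factor $N^{o(1)}$.

\paragraph{Rates for a fixed family of equations}
Theorem \ref{thm:lower} concerns the full class of FIOs. For wave propagators, Corollary \ref{cor:wave} shows that the threshold $n/2$ is sharp. When $s>0$ and $\gamma<1/2$, this smaller family may admit a faster rate.

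\paragraph{Other geometries}
Definition \ref{def:fio} does not cover folding canonical relations, glancing rays at a boundary, or the lower-order remainders in exact propagators with nonsmooth coefficients.

\begin{thebibliography}{99}\small
\bibitem{BL} P.~Bickel and E.~Levina, \emph{Covariance regularization by thresholding}, Ann. Statist. 36 (2008).
\bibitem{BHT} N.~Boull\'e, D.~Halikias and A.~Townsend, \emph{Elliptic PDE learning is provably data-efficient}, Proc. Natl. Acad. Sci. 120 (2023).
\bibitem{Ca} E.~Cand\`es, \emph{Multiscale chirplets and near-optimal recovery of chirps}, technical report, 2002.
\bibitem{CD} E.~Cand\`es and L.~Demanet, \emph{The curvelet representation of wave propagators is optimally sparse}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{CM} P.~Caro and C.~Mero\~no, \emph{The observational limit of wave packets with noisy measurements}, arXiv:1909.11394.
\bibitem{CS1} J.~Chen and D.~Sanz-Alonso, \emph{Convergence rates for learning pseudo-differential operators}, arXiv:2601.04473.
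\bibitem{CS2} J.~Chen and D.~Sanz-Alonso, \emph{Optimal multiscale learning of linear operators}, arXiv:2606.16913.
\bibitem{ChD} J.~Chiu and L.~Demanet, \emph{Matrix probing and its conditioning}, SIAM J. Numer. Anal. 50 (2012).
\bibitem{CR} M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997).
\bibitem{CF} A.~C\'ordoba and C.~Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations 3 (1978).
\bibitem{dH} M.~de Hoop, N.~Kovachki, N.~Nelsen and A.~Stuart, \emph{Convergence rates for learning linear operators from noisy data}, SIAM/ASA J. Uncertain. Quantif. 11 (2023).
\bibitem{DY} L.~Demanet and L.~Ying, \emph{Wave atoms and sparsity of oscillatory patterns}, Appl. Comput. Harmon. Anal. 23 (2007).
\bibitem{GL} A.~Goldenshluger and O.~Lepski, \emph{Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality}, Ann. Statist. 39 (2011).
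\bibitem{He} H.~Helgason, \emph{Nonparametric Detection and Estimation of Highly Oscillatory Signals}, Ph.D. thesis, Caltech, 2008.
\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{Jin} J.~Jin, Y.~Lu, J.~Blanchet and L.~Ying, \emph{Minimax optimal kernel operator learning via multilevel training}, ICLR, 2023.
\bibitem{JN} A.~Juditsky and A.~Nemirovski, \emph{Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities}, arXiv:0809.0814.
\bibitem{LM} B.~Laurent and P.~Massart, \emph{Adaptive estimation of a quadratic functional by model selection}, Ann. Statist. 28 (2000).
\bibitem{La} P.~Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957).
\bibitem{Na} F.~Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994).
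\bibitem{NK} G.~L.~R.~N'guessan and B.~J.~Kim, \emph{MiNO: Cotangent-bundle propagator learning for PDEs}, arXiv:2608.15187.
\bibitem{SO} F.~Sch\"afer and H.~Owhadi, \emph{Sparse recovery of elliptic solvers from matrix-vector products}, SIAM J. Sci. Comput. 46 (2024).
\bibitem{Sm} H.~Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).
\bibitem{Ts} A.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
\bibitem{WT} C.~Wang and A.~Townsend, \emph{Operator learning for hyperbolic partial differential equations}, arXiv:2312.17489.
\end{thebibliography}

\appendix

\section{Auxiliary Results for Section \ref{sec:packets}}\label{app:packets}

\begin{proof}[Proof of Proposition \ref{prop:beam}]
The map $z\mapsto\pi_\lambda(z)g$ is a beam. It therefore suffices to show that a basic operator of order $r$ maps a beam $\pi_\lambda(\chi_0(z))\psi(z)$ to $\lambda^r$ times a sum of boundedly many beams, with new constants independent of $\lambda$. Write $\chi_0(z)=(x,\xi)$. Call $\partial_z^\alpha\mathcal E^j$ \emph{admissible} if $|\alpha|\le k-2$.

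\emph{Distant frequencies.} An admissible derivative of the beam is $\lambda^{|\alpha|+j}$ times a packet at $\chi_0(z)$ with profile bounded in $\Sch$. Suppose $\lambda'/\lambda\notin[1/C,C]$, with $C$ large. On the frequency support of $T_{\lambda'}$, the Fourier transform of this packet is $e^{-ix\cdot\zeta}$ times a function whose derivatives are all $O((\lambda\lambda')^{-M})$, for every $M$. Integration by parts in $\zeta$ also gives rapid decay in $\la x\ra\asymp\la z\ra$. The term $R$ gives rapid decay in $\lambda\la z\ra$ because its kernel is Schwartz.

The sum of all these contributions is thus $O((\lambda\la z\ra)^{-M})$ in $\Sch$, together with its admissible derivatives. Applying $\lambda^{-r}\pi_\lambda(z)^{-1}$ and differentiating costs only powers of $\lambda\la z\ra$. So this sum is $\lambda^r$ times a beam with $\chi(z)=z$.

\emph{The canonical map.} Boundedly many terms with $\lambda'\asymp\lambda$ remain. After rescaling the amplitude we may assume $\lambda'=\lambda$. Put $\varphi=\sfB y\cdot\xi+\sfb_\lambda$, and define $\chi_T(x,\xi)=(y,\eta)$ by
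\[
x=\partial_\xi\varphi(y,\xi),\qquad \eta=\partial_y\varphi(y,\xi).
\]
By the bound on $\partial_y\partial_\xi\sfb_\lambda$, the maps $y\mapsto\partial_\xi\varphi$ and $\xi\mapsto\partial_y\varphi$ are uniformly bi-Lipschitz bijections of $\R^n$. Hence $\chi_T$ is well defined, homogeneous, and bi-Lipschitz on $\{|\xi|\asymp1\}$, with $|\eta|\asymp1$ and $\la y\ra\asymp\la x\ra$. By the inverse function theorem, its derivatives of orders $1,\dots,k-1$ are bounded. Euler's identity gives $\varphi=x\cdot\xi$. Comparing with $d\varphi=\eta\cdot dy+x\cdot d\xi$ gives $\eta\cdot dy=\xi\cdot dx$. So $\chi=\chi_T\circ\chi_0$ satisfies (i)--(iii) of Definition \ref{def:beam}.

\emph{The profile.} Multiply $\sfb_\lambda$ by a cutoff in $C_c^\infty(\R^n_\xi\setminus0)$ that equals $1$ on a large annulus, and call the result $\sfb$. Substitute $\zeta=\lambda\xi+\sqrt\lambda\theta$ in \eqref{eq:T}, evaluate at $y+v/\sqrt\lambda$, and use Taylor's formula. This gives $T_\lambda\pi_\lambda(x,\xi)\psi=\pi_\lambda(y,\eta)\psi'$, where
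\begin{align*}
\psi'(v)&=(2\pi)^{-n}\int e^{i\Phi}\,\sfa_\lambda\big((y,\xi)+(v,\theta)/\sqrt\lambda\big)\,\widehat\psi(\theta)\,d\theta,\\
\Phi&=\sfB v\cdot\theta+\int_0^1(1-\tau)\,\sfb''\big((y,\xi)+\tau(v,\theta)/\sqrt\lambda\big)[(v,\theta),(v,\theta)]\,d\tau .
\end{align*}
Let $G$ be $\sfa_\lambda$ or an entry of the Hessian $\sfb''$. By \eqref{eq:symbol} and homogeneity, $\partial^\alpha(\lambda^{-1/2}\partial)^{\alpha'}\mathcal E^jG$ is bounded for $|\alpha|\le k-2$ and all $\alpha',j$. When $G$ is evaluated at the shifted point above, a derivative in $(v,\theta)$ acts as $\tau\lambda^{-1/2}\partial$. The field $\mathcal E$ in $z$ acts as $\mathcal E-\tau\theta\cdot\lambda^{-1/2}\partial_\xi$, since $z\mapsto(y,\xi)$ is homogeneous.

Consequently, any admissible derivative of any $v$-derivative of $\psi'$ has the form $\int e^{i\Phi}\widetilde G\,d\theta$, where
\[
|\partial_\theta^{\alpha'}\widetilde G|\lesssim\la v\ra^{m_0}\la\theta\ra^{-M}\qquad\text{for all }\alpha',M,
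\]
with $m_0$ independent of $\alpha'$ and $M$. Since $k\ge2$, the $\theta$-derivatives of $\Phi$ of order at least two are bounded. Moreover,
\[
\partial_\theta\Phi=\sfB v+\sqrt\lambda\Big(\partial_\xi\sfb\big((y,\xi)+(v,\theta)/\sqrt\lambda\big)-\partial_\xi\sfb(y,\xi)\Big),
\]
so $|\partial_\theta\Phi|\ge c|v|-C|\theta|$. Each integration by parts with $\la\partial_\theta\Phi\ra^{-2}(1-i\partial_\theta\Phi\cdot\partial_\theta)$ therefore gains a factor $\la\theta\ra/\la v\ra$. The integral decays rapidly in $v$, which proves (iv).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sparse}]
Let $(y_a,\eta_a)$ be the centres of the $L$ beams at $z_\mu$, and put $R_\nu=\max\{\lambda/\lambda_\nu,\lambda_\nu/\lambda\}$. By \eqref{eq:decay} and property (ii), $\lambda^{-r}|\bA_{\mu\nu}|$ is both $O(R_\nu^{-M})$ and $O(\la x_\nu\ra^M\la x_\mu\ra^{-M})$. It is also $O(\la x_\nu\ra^{-M})$, because $A^*g_\mu$ is supported in the unit ball. Hence, for every $M$,
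\[
|\bA_{\mu\nu}|\lesssim\lambda^r\big(R_\nu\la x_\mu\ra\la x_\nu\ra\big)^{-M}.
\]
There are $O(\lambda'^{\,n})$ indices of level $\lambda'$ above each unit cube. Summing gives the required bound outside $\mathcal R\times\mathcal C$.

Let $\mathcal P$ consist of the pairs in $\mathcal R\times\mathcal C$ for which, for some $a$,
\[
|y_a-x_\nu|\le\Lambda\lambda^{-1/2}\qquad\text{and}\qquad|\lambda\eta_a-\lambda_\nu\xi_\nu|\le\Lambda\lambda^{1/2}.
\]
For the other $O(\lambda^{2n}\Lambda^{3n})$ pairs in the block, \eqref{eq:decay} gives $|\bA_{\mu\nu}|\lesssim\lambda^r\Lambda^{-M/2}$ for every $M$. A row of $\mathcal P$ has $O(\Lambda^{2n})$ elements at each of $O(\log\Lambda)$ levels. A column has $O(\Lambda^{2n})$ elements, because the maps $\chi_a$ are bi-Lipschitz. Both counts are at most $n_\Lambda$ for large $\Lambda$.
\end{proof}

\section{Auxiliary Results for Section \ref{sec:upper}}\label{app:upper}

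\subsection{Non-Concentration}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We construct a bounded filter that reproduces each coefficient of $m(0)$ from later values of $m$. We may assume $D\ge1$.

\emph{Step 1: reduction to one coefficient.} By Plancherel's theorem, $\|m(0)\|^2$ is a constant times $\int|\la m(0),\pi_1(z)g\ra|^2dz$. By \eqref{eq:decay}, the points farther than $\Lambda$ from every $z_a(0)$ contribute $O(\Lambda^{-2M})$. The remaining points have measure $O(\Lambda^{2n})$. As $M$ is arbitrary, it suffices to prove, uniformly in $z$, that
\begin{equation}\label{eq:coef}
|\la m(0),\pi_1(z)g\ra|\lesssim\int_{\Lambda^{-C_0}}^1\|m(\tau)\|\frac{d\tau}\tau+\Lambda^{-M}.
\end{equation}
The identity $\pi_1(x,\xi)\pi_1(x',\xi')=e^{i\xi\cdot x'}\pi_1(x+x',\xi+\xi')$ shows that $\pi_1(z)^{-1}m$ has the same form as $m$. So we may take $z=0$. The same identity gives, for any indices $a$ and $c$,
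\[
\big\la m_a(\tau),\pi_1(z_c(\tau)-z_c(0))g\big\ra=e^{i\theta_{ac}(\tau)}\,\Phi_a\big(\tau,z_a(\tau)-z_c(\tau)+z_c(0)\big).
\]
Here $\theta_{ac}$ is a real polynomial of degree at most $2D$, and the functions $\Phi_a(\tau,w)=\la\pi_1(w)\psi_a(\tau),g\ra$ are bounded in $C^\infty([0,1];\Sch(\R^{2n}))$.

\emph{Step 2: a scale with a gap.} List all components of all $z_a-z_b$, and all $\theta_{ac}-\theta_{bc}$. The list has length $J=J(n,L')$. For a polynomial $P=\sum_jP_j\tau^j$, put $\operatorname{var}_\ell P=\sum_{j\ge1}|P_j|\ell^j$. Dividing $\ell$ by $\Lambda^2$ divides this quantity by at least $\Lambda^2$. So it lies in $(\Lambda^{-1},\Lambda)$ for at most one of the scales $\ell=\Lambda^{-2},\Lambda^{-4},\dots,\Lambda^{-2J-2}$. At one of these scales, which we fix, every polynomial in the list is either \emph{slow}, meaning $\operatorname{var}_\ell P\le\Lambda^{-1}$, or \emph{fast}, meaning $\operatorname{var}_\ell P\ge\Lambda$.

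A sum of two slow polynomials cannot be fast. Hence the relation ``all components of $z_a-z_b$ are slow'' is an equivalence relation. In each class choose a representative $c$. Subdivide that class by the equivalence relation ``$\theta_{ac}-\theta_{bc}$ is slow'', and call the resulting sets \emph{groups}. For a group $G$ in the class of $c$, choose $b\in G$ and set
\[
\phi_G(\tau)=e^{i(\theta_{bc}(\ell\tau)-\theta_{bc}(0))}\,\pi_1\big(z_c(\ell\tau)-z_c(0)\big)g .
\]
Then $\phi_G(0)=g$ and $\|\phi_G(\tau)\|=\|g\|$. For every index $a$,
\[
F_a(\tau):=\la m_a(\ell\tau),\phi_G(\tau)\ra=e^{i\Theta_a(\tau)}\,\Phi_a(\ell\tau,w_a(\tau)),
\]
where $\Theta_a(\tau)=(\theta_{ac}-\theta_{bc})(\ell\tau)+\theta_{bc}(0)$ and $w_a(\tau)=(z_a-z_c)(\ell\tau)+z_c(0)$.

\emph{Step 3: the filter.} Consider the nonzero polynomials among the $\Theta_a'$ and the components of the $w_a$. They have at most $J'=J'(n,L',D)$ complex zeros in total. Divide $[1/2,1]$ into $J'+1$ equal open intervals. One of them contains the real part of no zero; let $I$ be its middle third. For $\tau\in I$ and each zero $\tau_0$, we have $|\tau-\tau_0|\gtrsim1+|\tau_0|$. By factorization, each of these polynomials is bounded below on $I$ by a constant times the sum of the moduli of its coefficients.

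Choose $\mathsf k_G\in C_c^\infty(I)$ such that $\int\mathsf k_GP=P(0)$ for all polynomials $P$ of degree less than $2DM$. There are only $J'+1$ possible intervals, so $\mathsf k_G$ and its derivatives are uniformly bounded. We claim that
\begin{equation}\label{eq:filter}
\int\mathsf k_G(\tau)F_a(\tau)\,d\tau=\mathbf 1_{\{a\in G\}}\,\la m_a(0),g\ra+O(\Lambda^{-M}).
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $a\in G$. All derivatives of positive order of $(\Theta_a,\ell\tau,w_a)$ are $O(\Lambda^{-1})$ on $[0,1]$, and those of order above $2D$ vanish. Each term in the chain rule for $F_a^{(2DM)}$ thus has at least $M$ such factors, so $F_a^{(2DM)}=O(\Lambda^{-M})$. Taylor's formula gives \eqref{eq:filter}.
\item Suppose a component of $z_a-z_c$ is fast. Then $|w_a|\gtrsim\Lambda$ on $I$, so $F_a=O(\Lambda^{-M})$ there.
\item Otherwise $z_a-z_c$ is slow and $\theta_{ac}-\theta_{bc}$ is fast. Put $v=\operatorname{var}_\ell(\theta_{ac}-\theta_{bc})\ge\Lambda$. On $I$ we have $|\Theta_a'|\gtrsim v$ and $|\Theta_a^{(j)}|\lesssim v$ for $j\ge1$. The amplitude $\Phi_a(\ell\tau,w_a(\tau))$ has bounded derivatives. Integrating by parts $M$ times gives $O(v^{-M})$.
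\end{itemize}
Summing \eqref{eq:filter} over all indices and all groups, we obtain
\[
\la m(0),g\ra=\sum_G\int\mathsf k_G(\tau)\la m(\ell\tau),\phi_G(\tau)\ra\,d\tau+O(\Lambda^{-M}).
\]
The sum is $\lesssim\int_{\ell/2}^\ell\|m(\tau)\|\,d\tau/\tau$. This proves \eqref{eq:coef} with $C_0=2J+3$.
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $c_1>0$ be small in terms of $n,\bK,\bar k$. If $\lambda h^k\ge c_1$, take $m^\circ=0$ and use \eqref{eq:sob}. Assume now that $\lambda h^k<c_1$. If $h=0$, all Taylor remainders below vanish. Otherwise $h\ge\lambda^{-1/2}$, and so
\begin{equation}\label{eq:h}
h^{k-2}\le\sqrt\lambda\,h^{k-1}\le\lambda h^k<c_1 .
\end{equation}
Since $m^*$ is $\lambda^{r-\bar r}\le1$ times a sum of $L$ beams, it suffices to approximate one beam. On $Q$ it has the form $\pi_\lambda(y(\omega),\rho\eta(\omega))\psi(\rho,\omega)$.

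\emph{Centre.} Let $Y$ and $H$ be the Taylor polynomials of $y$ and $\eta$ of degree $k-2$ at $\omega=0$. Their errors are $O(h^{k-1})$, so $|H|\ge3/(4K_0)$. With $v_0=\sqrt\lambda(Y-y)$, a direct computation gives
\[
\pi_\lambda(y,\rho\eta)\psi=e^{i\lambda\rho H\cdot(Y-y)}\,\pi_\lambda(Y,\rho H)\psi^\sharp,\qquad
\psi^\sharp(v)=e^{i\sqrt\lambda\rho(\eta-H)\cdot(v+v_0)}\psi(v+v_0).
\]
By \eqref{eq:h}, $\psi^\sharp-\psi=O(\lambda h^k)$ in $\Sch$.

\emph{Phase.} The function $S^*=H\cdot(Y-y)$ vanishes at $0$ and satisfies
\[
dS^*=H\cdot dY-\eta\cdot dy+(\eta-H)\cdot dy+(Y-y)\cdot dH .
\]
The last two terms are $O(h^{k-1})$. By property (i) of a beam, $\eta\cdot dy=(\xi_\mu+\omega_2)\cdot d\omega_1$. So the first two terms form a polynomial one-form with bounded coefficients. Its integral along the segment from $0$ to $\omega$ is a polynomial $S$ of degree at most $2\bar k$, and $|S^*-S|\lesssim h^k$. Replacing $S^*$ by $S$ therefore costs $O(\lambda h^k)$. This is where the canonical condition gains a power of $h$.

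\emph{Profile.} Replace $\psi$ by its Taylor polynomial of degree $k-2$ in $\omega$. By (iv), the error in $\Sch$ is $O(h^{k-2})$, which is $O(\lambda h^k)$ by \eqref{eq:h}. Multiply each Taylor coefficient by a cutoff in $\rho$ that equals $1$ on $[1,3/2]$ and is supported in $(3/4,7/4)$. Since $\rho\partial_\rho=\mathcal E$, the results lie in a bounded subset of $\Sch(\R^{1+n})$. Their Hermite coefficients are thus bounded by a fixed rapidly decreasing sequence $(d_j)$. Dropping the terms with $|j|>\Lambda$ causes a negligible error.

We have obtained a template, for a suitable $C_*$. By \eqref{eq:sob}, the errors above carry over to the norms $\lambda^{-\sigma}\|\cdot\|_{H^\sigma}$. A template has $O(\Lambda^{n+1})$ parameters, and in these two norms its derivative in each parameter is $O(\lambda\Lambda^C)$. For large $C_1$, rounding all parameters towards zero therefore costs $O(\varsigma)$ and preserves the constraints.
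\end{proof}

\subsection{Regression}

\begin{proof}[Proof of Proposition \ref{prop:row}]
For $m:Q\to\Sch$, put $[m]^2=\E\|\sfU m\|_N^2$. By \eqref{eq:flat}, $[m]^2\asymp\lambda^{2r_1}\int_Q\|m\|^2_{H^{-r_1}}$. Counting parameters gives $\log|\mathcal N|\le\Lambda^{n+2}$ for large $\Lambda_0$.

We use two consequences of \cite[Lemma 1]{LM}. If $G$ is a centered Gaussian vector in a real Hilbert space with covariance $\Sigma$, and $x\ge1$, then
\begin{equation}\label{eq:lm}
\mathbb P\big(\|G\|^2>5x\operatorname{tr}\Sigma\big)\le e^{-x},\qquad
\mathbb P\big(\|G\|^2<\tfrac12\operatorname{tr}\Sigma\big)\le\exp\Big(-\frac{\operatorname{tr}\Sigma}{16\|\Sigma\|_{\mathrm{op}}}\Big).
\end{equation}

\emph{Step 1: the mean square controls the supremum.} Suppose $\|v\|_{H^\sigma}\lesssim_\sigma\lambda^\sigma$ for all $\sigma$. The frequencies with $\la\zeta\ra\notin[\lambda/\Lambda,\lambda\Lambda]$ then contribute negligibly to each Sobolev norm of $v$. Hence, for $\sigma,\sigma'\in\{0,-r_1\}$,
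\begin{equation}\label{eq:compare}
\lambda^{-\sigma}\|v\|_{H^\sigma}\le\Lambda^{|r_1|}\lambda^{-\sigma'}\|v\|_{H^{\sigma'}}+\varsigma^2 .
\end{equation}
Let $m$ be a difference of two templates, and let $q_0,q_1\in Q$. The operator $\pi_\lambda(z)$ is $\pi_1(\sqrt\lambda z)$ followed by a fixed unitary dilation. So Lemma \ref{lem:key} applies to $\tau\mapsto m(q_0+\tau(q_1-q_0))$, with $L'=2L$ and $D=2\bar k+1$. Average its conclusion over $q_1$. By convexity of $Q$,
\[
\int_Q\|m(q_0+\tau(q_1-q_0))\|\,dq_1\le\tau^{-2n}\int_Q\|m\| .
\]
Taking $M$ large and using \eqref{eq:compare} and Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:sup}
\sup_Q\|m\|\le\Lambda^C\big([m]+\varsigma\big).
\end{equation}

\emph{Step 2: the design.} Let $m$ be a difference of two templates with $[m]\ge\varsigma$. By \eqref{eq:decay}, $\la m(q),m(q')\ra$ is negligible unless $|\rho H_a(\omega)-\rho'H_b(\omega')|\le\Lambda\lambda^{-1/2}$ for some $a,b$. Since $|H_b|\ge1/(2K_0)$, for fixed $q$ and $\omega'$ this confines $\rho'$ to a set of measure $O(\Lambda\lambda^{-1/2})$. Schur's test and \eqref{eq:sup} give, for every unit vector $\phi\in L^2(Q)$,
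\[
\Big\|\int_Q\phi\,m\Big\|^2\le\Lambda^C\lambda^{-1/2}[m]^2 .
\]
By \eqref{eq:compare} and \eqref{eq:flat}, the covariance of $(\sfU m)_1\in L^2(Q)$ has operator norm at most $\Lambda^C\lambda^{-1/2}[m]^2$. Its trace is $[m]^2$. The $N$ samples are independent, so \eqref{eq:lm} gives
\[
\mathbb P\big(\|\sfU m\|_N^2<\tfrac12[m]^2\big)\le\exp\big(-N\sqrt\lambda\,\Lambda^{-C}\big).
\]
Let $m^\circ$ be given by Lemma \ref{lem:approx}. By a union bound, there is $C_3$ with the following property. If $N\sqrt\lambda\ge\Lambda^{C_3}$, then with probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:design}
[m-m^\circ]\le\varsigma+2\|\sfU(m-m^\circ)\|_N\qquad\text{for all }m\in\mathcal N .
\end{equation}
If instead $N\sqrt\lambda<\Lambda^{C_3}$, then $1\le\Lambda^C\varsigma\le\Lambda^CV_h$. The proposition is then immediate, since $\|\widehat v_h-v^*\|\lesssim1$. We assume the first case.

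\emph{Step 3: the noise.} The packets $\pi_\lambda(z(q))g$ have frequency support in $\{\la\zeta\ra\asymp\lambda\}$, and $|z(q)-z(q')|\asymp|q-q'|$. By \eqref{eq:flat}, \eqref{eq:decay} and Schur's test, every unit vector $\phi\in L^2(Q)$ satisfies
\[
\E\Big|\int_Q\mathsf W_i\,\overline\phi\,\Big|^2\lesssim\lambda^{2\bar\beta}\sup_q\int_Q\big\la\sqrt\lambda(q-q')\big\ra^{-2n-1}dq'\lesssim NV_h^2 .
\]
Given the $U_i$, the variable $\operatorname{Re}\la\mathsf W,\sfU(m-m^\circ)\ra_N$ is therefore a centered Gaussian with variance $\lesssim V_h^2\|\sfU(m-m^\circ)\|_N^2$. With probability at least $1-e^{-\Lambda}$,
\begin{equation}\label{eq:noise}
\operatorname{Re}\la\mathsf W,\sfU(m-m^\circ)\ra_N\le\Lambda^CV_h\|\sfU(m-m^\circ)\|_N\qquad\text{for all }m\in\mathcal N .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:lm} and Lemma \ref{lem:approx}, $\|\sfU(m^*-m^\circ)\|_N\le\Lambda(B_h+\varsigma)$ with probability at least $1-e^{-\Lambda}$. Put $G=\sfU(\widehat m-m^\circ)$. Comparing $\widehat m$ with $m^\circ$ in \eqref{eq:ls} gives
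\[
\|G\|_N^2\le2\operatorname{Re}\big\la\mathsf W+\sfU(m^*-m^\circ),G\big\ra_N+\varsigma^2 .
\]
On the intersection of the three events, \eqref{eq:noise} and $\varsigma\le V_h$ give $\|G\|_N\le\Lambda^C(B_h+V_h)$. By \eqref{eq:design} and \eqref{eq:sup}, $\sup_Q\|\widehat m-m^\circ\|$ obeys a bound of the same form. Evaluating at $q=(1,0)$ and applying Lemma \ref{lem:approx} with $\sigma=0$ completes the proof.
\end{proof}

\end{document}
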